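\documentclass[onecolumn,aps,pra,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Absence of a miscible-immiscible phase transition in large trapped $^{23}$Na--$^{87}$Rb and other double Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The demixing of a trapped $^{23}$Na--$^{87}$Rb double Bose-Einstein condensate (BEC) has been described as a phase transition. We prove from the full three-dimensional Gross-Pitaevskii equations that, at large but finite atom number $N$, it is a crossover. The ground state is unique and real analytic in the inter-species scattering length, from the collapse point through the miscibility threshold and up to a value that grows as $N^{2/5}$. The result holds for unequal masses and generic traps, with anisotropy and gravitational sag, even when the interface reaches the surface of the cloud. It follows from a lower bound on the second variation of the energy throughout the immiscible part of this range.
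\end{abstract}

\maketitle

\section{Introduction}

Two uniform condensates demix when their coupling constants satisfy $g_{12}>\sqrt{g_{11}g_{22}}$. Wang \emph{et al.}~\cite{Wang} tuned a trapped $^{23}$Na--$^{87}$Rb double BEC through this point. They found a kink in the center-of-mass (COM) separation of the clouds, identified it with the miscible-immiscible phase transition, and attributed its lack of sharpness to kinetic energy. Demixing has also been measured in $^{39}$K--$^{87}$Rb~\cite{Wacker}, and Na--Rb mixtures are now available in two dimensions~\cite{Liao}.

Whether a trapped mixture has a true transition is not settled by its finite size. The Gross-Pitaevskii (G-P) equations are nonlinear, and their ground state can bifurcate or jump at finite atom number. For two equivalent species in one trap, a mode softens~\cite{Bisset} and the symmetry is broken~\cite{GR}. For inequivalent species, simulations show a strong dependence on atom numbers and sag~\cite{Lee16,Lee18}. In dipolar mixtures they even show a crossover followed by a first-order transition at larger repulsion~\cite{Lee21}.

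The rigorous results known to us leave this question open for Na--Rb. Aftalion, Noris and Sourdis~\cite{ANS} proved uniqueness of the ground state below the threshold, by a convexity argument that fails above it. Above the threshold, Goldman and Merlet~\cite{GM} treated equal masses and $g_{11}\ne g_{22}$ in a planar isotropic trap. They proved that the Thomas-Fermi (T-F) profile is unique and that G-P ground states converge to it in $L^2$. Such convergence does not exclude bifurcations or small jumps. Uniqueness and nondegeneracy are known for the one-dimensional domain wall without a trap~\cite{AS}.

Here we show that a large double BEC in a generic trap has no transition of any order, at the threshold or far beyond it. In particular this holds for Na--Rb in the trap of Ref.~\cite{Wang}, for every population ratio. The main tool is a local estimate that turns stability into strict stability. It needs no knowledge of the interface profile, and so it treats weak segregation, strong segregation and the edge of the cloud together.

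Section~\ref{sec:theory} sets up the model. Section~\ref{sec:stab} proves the stability estimates. Section~\ref{sec:results} derives the main theorem and applies it to Na--Rb, and Sec.~\ref{sec:concl} summarizes.

\section{\label{sec:theory}Theory}

Let $i=1$ denote Na and $i=2$ Rb, and let $j$ be the other index. The masses $m_i$ and the scattering lengths $a_{11},a_{22}>0$ are arbitrary until the end of Sec.~\ref{sec:results}. The couplings are $g_{ik}=2\pi\hbar^2a_{ik}(m_i^{-1}+m_k^{-1})$, and the control parameter is
\begin{equation}
\beta=g_{12}/\sqrt{g_{11}g_{22}}=a_{12}/a_{12}^c .
\end{equation}
For Na--Rb, $a_{11}=54.5\,a_B$, $a_{22}=100.4\,a_B$ and $a^c_{12}=60.2\,a_B$~\cite{Wang}.

Choose a reference trap frequency $\bar\omega$, with $a_{\rm ho}=\sqrt{\hbar/m_1\bar\omega}$. For atom numbers $N_i$ define
\[
\epsilon=(8\pi N_1a_{11}/a_{\rm ho})^{-2/5},\qquad R=a_{\rm ho}/\sqrt\epsilon,\qquad
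\mathcal E_i=\tfrac12m_1\bar\omega^2R^2\sqrt{g_{ii}/g_{11}} .
\]
Write the wavefunctions, normalized to $N_i$, as $\psi_i(Rx)=\sqrt{\mathcal E_i/g_{ii}}\,u_i(x)$. Write the traps, including gravity, as $V_i(Rx)=\mathcal E_iU_i(x-d_i)+\text{const}$. Up to a factor and an additive constant, the G-P energy is
\begin{equation}
E(u)=\int\Big[\sum_i\Big(\epsilon_i^2|\nabla u_i|^2+U_i(x-d_i)|u_i|^2+\tfrac12|u_i|^4\Big)+\beta|u_1|^2|u_2|^2\Big],
\qquad \int|u_i|^2=M_i .
\end{equation}
Here $\epsilon_1=\epsilon$, $\epsilon_2^2=\epsilon^2(m_1/m_2)\sqrt{g_{11}/g_{22}}$, $M_1=1$ and $M_2=(N_2/N_1)\sqrt{g_{22}/g_{11}}$.

We fix $U_i$, $M_i>0$ and $\epsilon_2/\epsilon_1$. Positive constants $c,C$ depend only on these data. The $U_i$ are smooth, with $c|x|^2-C\le U_i\le C(1+|x|^2)$. The offsets $d_i$ are small. They describe a fixed harmonic trap, where the sag in units of $R$ is $O(\sqrt\epsilon)$. A sag comparable to the cloud size is included in $U_i$ instead.

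Let $X$ be the space of pairs with $u_i\in H^1(\mathbb R^3)$ and $|x|u_i\in L^2$. It embeds compactly in $L^q$ for $2\le q<6$, so ground states exist for $\beta>-1$. For $\beta<-1$ the energy is unbounded below and the mixture collapses. Up to two constant phases, a ground state is positive and solves
\begin{equation}\label{eq:gp}
H_iu_i=0,\qquad H_i=-\epsilon_i^2\Delta+w_i+u_i^2+\beta u_j^2,\qquad w_i=U_i(x-d_i)-\mu_i .
\end{equation}
From now on functions are real and solutions belong to $X$. For any positive solution, $H_i\ge0$ and its kernel is spanned by $u_i$.

We call $\beta$ \emph{regular} if, on an interval around it, the positive ground state is unique and is a real analytic function of $\beta$ with values in $X$. The energy, overlap, rms widths and COM separation are then analytic. A \emph{phase transition} is a value of $\beta$ that is not regular.

The grand potential functional is $F(u)=F_w(u)=E(u)-\sum_i\mu_i\int u_i^2$, with no constraint on the norms. Its quadratic part at a solution is
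\begin{equation}
Q(\phi)=\langle\phi,L\phi\rangle,\qquad
L=\begin{pmatrix}H_1+2u_1^2&2\beta u_1u_2\\2\beta u_1u_2&H_2+2u_2^2\end{pmatrix}.
\end{equation}
A solution is \emph{stable} if $Q\ge0$ on $X$. Norms $\|\cdot\|$ are those of $L^2$.

We use two elementary relations. The first is the splitting used in Ref.~\cite{ANS}. If $u$ solves Eq.~\eqref{eq:gp} and $\delta_i=v_i^2-u_i^2$, expansion gives
\begin{equation}\label{eq:split}
F(v)-F(u)=\sum_i\langle v_i,H_iv_i\rangle+\tfrac12\int(\delta_1^2+\delta_2^2+2\beta\delta_1\delta_2).
\end{equation}
The second expresses the usual ordering of competing species. For nonnegative pairs put
\[
u\vee v=(\max(u_1,v_1),\min(u_2,v_2)),\qquad u\wedge v=(\min(u_1,v_1),\max(u_2,v_2)).
\]
For $\beta\ge0$, any potentials $w,w'$ and any domain of integration,
\begin{equation}\label{eq:lattice}
\int\big[(w_1'-w_1)(v_1^2-u_1^2)_++(w_2-w_2')(u_2^2-v_2^2)_+\big]
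\le F_w(u)-F_w(u\vee v)+F_{w'}(v)-F_{w'}(u\wedge v).
\end{equation}
Indeed, on the right the kinetic and intra-species terms cancel, and the potential terms give the left side. The inter-species terms are nonnegative, because pairing the larger density of one species with the smaller density of the other lowers the sum of products.

Finally we state the condition on the traps. For $\beta\ge1$, pointwise minimization without kinetic energy gives the T-F grand potential
\begin{equation}
\Omega_0(\mu)=-\tfrac12\int\big[\min(U_1-\mu_1,\,U_2-\mu_2,\,0)\big]^2 .
\end{equation}
Given $\mu^0$, put $w_i^0=U_i-\mu_i^0$. The T-F density $n_i^0$ equals $-w_i^0$ where $w_i^0<\min(0,w_j^0)$ and vanishes elsewhere.

\medskip\noindent\textbf{Condition (T).} There is a $\mu^0$ with $\int n_i^0=M_i$ such that
\begin{itemize}
\item[(a)] $\nabla w_1^0\ne\nabla w_2^0$ wherever $w_1^0=w_2^0<0$;
\item[(b)] $\nabla w_i^0\neq0$ wherever $w_i^0=0\le w_j^0$;
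\item[(c)] $\nabla w_1^0$ and $\nabla w_2^0$ do not point in the same direction wherever $w_1^0=w_2^0=0$.
\end{itemize}
These concern the interface, the surface of the cloud, and the line where the two meet. By Sard's theorem, applied to $U_1-U_2$, to $U_i$ and to $(U_1,U_2)$, properties (a)--(c) hold for almost every $\mu^0$.

\section{\label{sec:stab}Stability of the double BEC in a trap}

In this section we assume (T) and
\begin{equation}\label{eq:range}
1\le\beta\le c_0/\epsilon,\qquad |\mu-\mu^0|,\ |d_1|,\ |d_2|\le\delta_0,\qquad \epsilon\le\epsilon_0 .
\end{equation}
The constants $\delta_0,c_0,\epsilon_0\in(0,1)$ are taken small, in this order. Put $\Lambda=\sqrt\beta/\epsilon\le\epsilon^{-3/2}$.

Testing Eq.~\eqref{eq:gp} with $(u_i-\text{const})_+$ shows that nonnegative solutions obey $u_i^2\le\sup(-w_i)_+\le C$. Hence $|\Delta u_i|\le C\Lambda^2u_i$ on any fixed ball. Harnack's inequality and interior estimates~\cite{GT} at the scale $1/\Lambda$ give, on such a ball,
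\begin{equation}\label{eq:grad}
|\nabla u_i|\le C\Lambda u_i,\qquad |\nabla^2u_i|\le C\Lambda^2 .
\end{equation}

Call a point $x_0$ \emph{empty} if $w_1^0,w_2^0>0$ there, and \emph{pure} if $\min_iw_i^0<0$ and $w_1^0\ne w_2^0$. All other points are \emph{boundary} points. Balls $B_r$ are centered at $x_0$ unless stated otherwise.

At a boundary point, (T) says that the vectors $J_i=(w_i^0,\nabla w_i^0)\in\mathbb R^4$ are nonzero and are not positive multiples of each other. Define $t\in\mathbb R$ and $q\in\mathbb R^3$ by $(2t,q)=J_1/|J_1|-J_2/|J_2|$. This vector has a positive scalar product with $J_1$ and a negative one with $J_2$. Set
\[
\xi(x)=t(x-x_0)+q,\qquad W_i=2tw_i+\xi\cdot\nabla w_i .
\]
By continuity there are fixed $\gamma,\ell>0$ with
\begin{equation}\label{eq:W}
W_1\ge\gamma,\qquad W_2\le-\gamma\qquad\text{on }B_{5\ell}.
\end{equation}
Thus a translation combined with a dilation raises one potential and lowers the other. This is enough to pin a stable solution.

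\begin{lemma}\label{lem:boundary}
At a boundary point, every positive stable solution satisfies
\[
Q(\phi)\ge\frac{c}{\Lambda|\ln\epsilon|}\|\phi\|^2\qquad\text{for all }\phi\in H^1_0(B_\ell).
\]
\end{lemma}

\begin{proof}
Let $S_s$ be the flow of $\xi$. Put $T_sf=e^{ts}f\circ S_s$, $w^s=e^{2ts}w\circ S_s$ and $F^s=F_{w^s}$. A change of variables gives $F^s(T_sv)=e^{ts}F(v)$, so $T_su$ is a stable critical point of $F^s$. We use only $0\le s\le1/\Lambda$. Then $S_s$ moves points of $B_{5\ell}$ by less than $\ell$, and Eq.~\eqref{eq:W} gives
\begin{equation}\label{eq:ws}
w_1^s-w_1\ge\gamma s/2,\qquad w_2^s\le w_2\qquad\text{on }B_{2\ell}.
\end{equation}
Set $\tau=\epsilon^8$.

\emph{Step 1: the solution is almost monotone along the flow.}
Let $Y=tu+\xi\cdot\nabla u$. Differentiating the equations for $T_su$ at $s=0$ gives $(LY)_i=-W_iu_i$. Let $Z=(\max(Y_1,0),\min(Y_2,0))$. For a Lipschitz cutoff $\eta$ vanishing outside $B_{5\ell}$, integration by parts gives
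\[
\langle LY,\eta^2Z\rangle=Q(\eta Z)-\sum_i\epsilon_i^2\int|\nabla\eta|^2Z_i^2
+2\beta\int\eta^2u_1u_2\big[(Y_2-Z_2)Z_1+(Y_1-Z_1)Z_2\big].
\]
The first and last terms on the right are nonnegative. The left side is at most $-\gamma\sum_i\int\eta^2u_i|Z_i|$, and $|Z_i|\le C\Lambda u_i$ by Eq.~\eqref{eq:grad}. Therefore
\[
\int\eta^2|Z|^2\le C\rho^2\int|\nabla\eta|^2|Z|^2,\qquad \rho=\epsilon\sqrt\Lambda\le\epsilon^{1/4}.
\]
For $I(r)=\int_{B_r}|Z|^2$ this implies $I(r)\le C[I(r+\rho)-I(r)]$, that is, $I(r)\le\frac{C}{C+1}I(r+\rho)$. Iterating between $4\ell$ and $5\ell$ gives $I(4\ell)\le C\Lambda^2\exp(-c\epsilon^{-1/4})$. Since $Z$ has Lipschitz constant at most $C\Lambda^2$, it follows that $|Z|\le\tau^2$ on $B_{3\ell}$. Integrating $\partial_sT_su=T_sY$, we obtain
\begin{equation}\label{eq:mono}
T_su_1\le u_1+\tau^2,\qquad T_su_2+\tau^2\ge u_2\qquad\text{on }B_{2\ell}.
\end{equation}

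\emph{Step 2: a trial state from the lowest mode.}
Let $\lambda\ge0$ be the lowest Dirichlet eigenvalue of $L$ on $B_\ell$. We may assume $\lambda\le1$. Since $Q(|\phi_1|,-|\phi_2|)\le Q(\phi)$, there is an eigenfunction $\phi=(f_1,-f_2)$ with $f_i\ge0$. Extend it by zero and normalize it by $\max(f_1+f_2)=1$. Then $-\Delta(f_1+f_2)\le C\Lambda^2(f_1+f_2)$ weakly. The local bound for subsolutions~\cite{GT} at the scale $1/\Lambda$ gives
\begin{equation}\label{eq:norm}
\|\phi\|^2\ge c\Lambda^{-3}.
\end{equation}

For $\zeta\in H_0^1(B_{2\ell})$ with $|\zeta|\le C\tau$, Taylor expansion and stability give
\begin{equation}\label{eq:taylor}
F(u+\zeta)-F(u)=Q(\zeta)+O(\beta\tau^3)\ge-C\beta\tau^3 .
\end{equation}
The same lower bound holds for $F^s$ at $T_su$.

Define the nonnegative pair $v=(u_1+\tau f_1,(u_2-\tau f_2)_+)$, and let $h=(\tau f_2-u_2)_+$. We have $v_1\ge u_1$, and $h,u_2\le\tau$ wherever $h>0$. Hence
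\[
F(u+\tau\phi)-F(v)\ge\langle h,H_2h\rangle-\int u_2^2h^2\ge-C\tau^4 .
\]
With Eq.~\eqref{eq:taylor} this yields
\begin{equation}\label{eq:cheap}
F(v)-F(u)\le C\tau^2\Theta,\qquad\Theta=\lambda\|\phi\|^2+\beta\tau .
\end{equation}

\emph{Step 3: the displaced trial state can barely cross $u$.}
On $B_{2\ell}$ consider
\[
\hat u=u+(\tau^2,0),\qquad \hat v=T_sv+(0,\tau^2),\qquad \hat v^0=T_su+(0,\tau^2),
\]
and put $\zeta=(\hat u\vee\hat v)-\hat u=\hat v-(\hat u\wedge\hat v)$. By Eq.~\eqref{eq:mono}, $|\zeta_i|\le|\hat v_i-\hat v_i^0|$. So $\zeta$ is $O(\tau)$ and has compact support in $B_{2\ell}$. Equations~\eqref{eq:lattice} and \eqref{eq:ws}, with all integrals over $B_{2\ell}$, give
\[
\frac{\gamma s}2\int(\hat v_1^2-\hat u_1^2)_+\le
[F(\hat u)-F(\hat u+\zeta)]+[F^s(\hat v)-F^s(\hat v^0)]+[F^s(\hat v^0)-F^s(\hat v-\zeta)].
\]
Each bracket compares two states that differ by $O(\tau)$. Removing the constant shifts $\tau^2$ leaves the gradients unchanged and alters each bracket by $O(\beta\tau^3)$. The first and third brackets are then at most $C\beta\tau^3$ by Eq.~\eqref{eq:taylor}. The second becomes $e^{ts}[F(v)-F(u)]$. By Eq.~\eqref{eq:cheap},
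\begin{equation}\label{eq:cross}
s\int(\hat v_1^2-\hat u_1^2)_+\le C\tau^2\Theta .
\end{equation}

\emph{Step 4: summation over displacements.}
Take $s=\sigma/\Lambda$ with $\sigma=2^{-k}$, $k=0,1,\dots$, and abbreviate $g=T_su_1$ and $f=\tau T_sf_1$. Then $\hat v_1=g+f$. By Eq.~\eqref{eq:grad}, $\hat u_1\le(1+C_1\sigma)g+\tau^2$ with a constant $C_1\ge1$. Define
\[
A_k=\{x\in B_\ell:\ 2C_1\sigma u_1\le\tau f_1<4C_1\sigma u_1\},
\]
omitting the upper restriction when $k=0$. On $S_s^{-1}A_k$ we have $\hat v_1-\hat u_1\ge f/2-\tau^2$ and $\sigma(\hat v_1+\hat u_1)\ge f/(4C_1)$. Hence
\[
\sigma(\hat v_1^2-\hat u_1^2)_+\ge f^2/(8C_1)-C\tau^3
\]
there, and Eq.~\eqref{eq:cross} gives $\int_{A_k}f_1^2\le C\Lambda\Theta$.

Sum up to the first $k$ with $2^{-k}\le\tau^2$. There are $O(|\ln\epsilon|)$ terms, and $f_1\le C\tau$ outside these sets. Thus $\|f_1\|^2\le C\Lambda|\ln\epsilon|\Theta$. Exchanging the species and reversing the signs of $(t,q)$ and $\phi$ gives the same bound for $f_2$. So
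\[
\|\phi\|^2\le C\Lambda|\ln\epsilon|\,\big(\lambda\|\phi\|^2+\beta\tau\big).
\]
Since $\Lambda^4\beta\tau|\ln\epsilon|\le\epsilon|\ln\epsilon|$, Eq.~\eqref{eq:norm} lets us absorb the last term on the left. This gives $\lambda\ge c/(\Lambda|\ln\epsilon|)$.
\end{proof}

At a pure point the vectors $J_i$ may be parallel, as at the center of a core-shell profile, and a different argument is needed. Suppose $w_2^0(x_0)<\min(0,w_1^0(x_0))$; the other case is symmetric. Choose $\ell>0$ and numbers $0<p_0<p_1<p<p_2<p_3$ such that
\[
-w_1\le p_0,\qquad p_3\le-w_2\le2p\qquad\text{on }B_{2\ell}.
\]
The following property says that the ball is occupied by the correct species:
\begin{equation}\tag{P}
u_2^2\ge p,\qquad\beta u_1^2\le(p-p_0)/16\qquad\text{on }\overline{B_\ell}.
\end{equation}

\begin{lemma}\label{lem:pure}
(i) If (P) holds, then $Q(\phi)\ge c\|\phi\|^2$ on $H_0^1(B_\ell)$. (ii) Every nonnegative minimizer of $F$ satisfies (P). (iii) A positive solution that satisfies (P) satisfies it with strict inequalities.
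\end{lemma}

The proof slides a radial minimizer as a barrier, a device known from scalar equations~\cite{BN,Sourdis}.

\begin{proof}
(i) The diagonal entries of the potential matrix in $L$ are at least $\beta u_2^2(1-p_0/p)\ge p-p_0$ and $p$, respectively. The square of the off-diagonal entry is at most $\beta u_2^2(p-p_0)/4$, which is at most a quarter of their product.

\emph{The barrier.} Fix $\bar u>0$ with $\bar u^2>\max(p_1,\sup(-w_1))$. Let $r=K\beta\epsilon\le Kc_0$, with $K$ a large constant. On the ball of radius $r$ about the origin, let $b$ minimize $F_{(-p_1,-p_2)}$ with boundary values $(\bar u,0)$. By truncation we may take $0\le b_1\le\bar u$ and $0\le b_2\le\sqrt{p_2}$.

Replace $\bar u-b_1$ and $b_2$ by their symmetric decreasing rearrangements. This does not increase the kinetic energy, does not decrease $\int(\bar u^2-b_1^2)b_2^2$, and preserves all single-species potential terms~\cite{LL}. So we may take $b_1$ radially increasing and $b_2$ radially decreasing.

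Up to a constant, the potential energy density is
\[
\tfrac12(b_1^2+b_2^2-p_2)^2+(p_2-p_1)b_1^2+(\beta-1)b_1^2b_2^2 .
\]
Compare with the state $(0,\sqrt{p_2})$, modified in two outer shells of width $\epsilon$. In the first shell component 2 falls to zero, and in the second component 1 rises to $\bar u$. This state costs at most $C\epsilon r^2$, so the density above is at most $C/(K\beta)$ at some point. By monotonicity, $\beta b_1(0)^2\le C/K$ and $b_2(0)^2\ge p_2-C/\sqrt K$. Fix $K$ so that $b(0)$ obeys the inequalities in (P) strictly, and then take $c_0\le\ell/(4K)$. Since $\Delta b_1\le C\Lambda^2b_1$, comparison with an exponential also gives $b_1\ge\bar u\,e^{-C\Lambda r}$.

Write $b^y=b(\cdot-y)$. For (ii) and (iii) it suffices to show that
\begin{equation}\label{eq:bar}
u_1\le b_1^y,\qquad u_2\ge b_2^y\qquad\text{on }B_r(y),\quad\text{for all }y\in\overline{B_\ell}.
\end{equation}

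(ii) Apply Eq.~\eqref{eq:lattice} on $B_r(y)$ to $b^y$ with potentials $(-p_1,-p_2)$ and to $u$ with potentials $w$. The pairs $b^y\vee u$ and $b^y\wedge u$ have the boundary values of $b^y$ and $u$, respectively. By minimality the right side is nonpositive. Since $w_1+p_1>0$ and $-p_2-w_2>0$, Eq.~\eqref{eq:bar} follows.

(iii) Property (P) gives $\Delta u_1\ge c\Lambda^2u_1$ on $B_\ell$, so $u_1\le Ce^{-c\Lambda}$ on $B_{\ell/2}$. For $y\in\overline{B_{\ell/4}}$, let $\chi$ be the first Dirichlet eigenfunction of $-\Delta$ on $B_{\ell/4}(y)$, with $\chi(y)=\max\chi=1$. At a point where $u_2/\chi$ is minimal we have $\Delta u_2\ge-Cu_2$, and therefore $u_2^2\ge p_3-\beta u_1^2-C\epsilon^2>p_2$. Hence $u_2(y)^2>p_2$.

For small $c_0$ and $\epsilon$, these bounds give Eq.~\eqref{eq:bar} with strict inequalities at $y=x_0$. Now move $y$ along a radius. A first contact cannot occur on $\partial B_r(y)$, since $u_1<\bar u$ and $u_2>0$. At an interior first contact in component 1 we would have $\Delta u_1\le\Delta b_1^y$. The equations give instead
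\[
\epsilon_1^2\Delta(u_1-b_1^y)=\big[w_1+p_1+\beta(u_2^2-(b_2^y)^2)\big]u_1>0 .
\]
At a first contact in component 2 we would have $\Delta u_2\ge\Delta b_2^y$, whereas
\[
\epsilon_2^2\Delta(u_2-b_2^y)=\big[w_2+p_2+\beta(u_1^2-(b_1^y)^2)\big]u_2<0 .
\]
So there is no contact.
\end{proof}

Near an empty point, and outside a large ball, both $w_i$ exceed a positive constant. The maximum principle gives $u_i\le Ce^{-c/\epsilon}$ on a slightly smaller region, and hence $Q(\phi)\ge c\|\phi\|^2$ for $\phi$ supported there.

Fix a finite cover of $\mathbb R^3$ by such an exterior region and balls of the three types. Include at least one pure ball for each species, which is possible because $M_i>0$. Let $\mathcal S_\beta$ be the set of positive stable solutions that satisfy (P) in all pure balls of the cover.

\begin{lemma}\label{lem:unique}
In the range \eqref{eq:range}, $F$ has exactly one nonnegative minimizer. It is positive and satisfies
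\begin{equation}\label{eq:gap}
Q(\phi)\ge\frac{c\,\epsilon}{\sqrt\beta\,|\ln\epsilon|}\,\|\phi\|^2\qquad\text{for all }\phi\in X .
\end{equation}
\end{lemma}

\begin{proof}
Take smooth functions $\eta_k$ subordinate to the cover, with $\sum_k\eta_k^2=1$. Then
\[
Q(\phi)=\sum_kQ(\eta_k\phi)-\sum_{i,k}\epsilon_i^2\int|\nabla\eta_k|^2\phi_i^2 .
\]
The last term is $O(\epsilon^2)\|\phi\|^2$, while $1/\Lambda\ge\epsilon^{3/2}$. So Lemmas~\ref{lem:boundary} and \ref{lem:pure}(i) give Eq.~\eqref{eq:gap} for every $u\in\mathcal S_\beta$. As $u$ is bounded, $Q$ is then coercive on $X$, and $L:X\to X^*$ is invertible.

A nonnegative minimizer exists by compactness, and it is stable. By Lemma~\ref{lem:pure}(ii) it satisfies (P), so neither component vanishes identically. By the strong maximum principle it is positive, and thus it lies in $\mathcal S_\beta$. It remains to show that $\mathcal S_\beta$ has at most one element. We continue in $\beta$ at fixed $\epsilon$ and $\mu$, as was done for the domain wall in Ref.~\cite{AS}.

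The set of all $(\beta,u)$ with $1\le\beta\le c_0/\epsilon$ and $u\in\mathcal S_\beta$ is compact. Indeed, testing Eq.~\eqref{eq:gp} with $u_i$ bounds $u$ in $X$. A subsequence then converges in $L^2\cap L^4$, in $X$ by the equations, and locally uniformly by Eq.~\eqref{eq:grad}. Stability and (P) pass to the limit, and (P) keeps the limit positive.

By the implicit function theorem, a unique local branch of solutions passes through each such $(\beta,u)$. The branch stays stable because $Q$ is coercive. The second eigenvalue of $H_i$ stays positive, so the zero mode $u_i$ remains the lowest eigenfunction and stays positive. Property (P) persists by Lemma~\ref{lem:pure}(iii). Hence the number of elements of $\mathcal S_\beta$ is finite and independent of $\beta$.

Finally let $u,v\in\mathcal S_1$. At $\beta=1$ the right side of Eq.~\eqref{eq:split} is nonnegative. Exchanging $u$ and $v$ shows that it vanishes. So $v_i=\alpha_iu_i$ with constants $\alpha_i>0$, and $\delta_1+\delta_2=0$. For $\phi_i=(\alpha_i^2-1)u_i$ we get $Q(\phi)=2\int(\delta_1+\delta_2)^2=0$. Equation~\eqref{eq:gap} forces $u=v$.
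\end{proof}

\section{\label{sec:results}Results and discussions}

We now return to fixed atom numbers. Up to the threshold, convexity suffices, as in Ref.~\cite{ANS}.

\begin{proposition}\label{prop:all}
For all atom numbers, and without assuming (T), every $\beta\in(-1,1]$ is regular. More generally, $\beta>-1$ is regular if the positive ground state $u$ is unique and $Q(\phi)>0$ for all $\phi\ne0$ with $\langle\phi_i,u_i\rangle=0$, $i=1,2$.
\end{proposition}

\begin{proof}
Equation~\eqref{eq:gp} and the two normalizations form a polynomial system for $(u,\mu)\in X\times\mathbb R^2$. Its linearization is Fredholm of index zero. A kernel element $(\phi,\nu)$ obeys $(L\phi)_i=\nu_iu_i$ and $\langle\phi_i,u_i\rangle=0$. Thus $Q(\phi)=0$, so $\phi=0$ and $\nu=0$. The analytic implicit function theorem gives a locally unique analytic branch.

Positive ground states at $\beta'\to\beta$ form a minimizing sequence at $\beta$. By compactness and uniqueness they converge to $u$ in $X$, and their chemical potentials converge too. They therefore lie on the branch, which proves the second statement.

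For $|\beta|\le1$, the last integral in Eq.~\eqref{eq:split} is nonnegative, which gives uniqueness. Likewise $Q(\phi)\ge\sum_i\langle\phi_i,H_i\phi_i\rangle$, which is positive for the $\phi$ in question.
\end{proof}

This leaves open a transition at some $\beta>1$, possibly very close to $1$. Our main result excludes it.

\begin{theorem}\label{thm:main}
Assume (T). There are $c_0,\epsilon_*>0$ such that, whenever $\epsilon,|d_1|,|d_2|\le\epsilon_*$, the ground state is unique up to phases and real analytic in $\beta$ on the whole interval
\[
-1<\beta\le c_0/\epsilon .
\]
For $\beta\ge1$ in this interval it satisfies the bound \eqref{eq:gap}.
\end{theorem}

\begin{proof}
Let $1\le\beta\le c_0/\epsilon$, and let $\Omega(\mu)=\min F$. This function is concave.

We first show that $\Omega\to\Omega_0$ as $\epsilon,d_i\to0$, uniformly in $\beta\ge1$. Dropping the kinetic energy gives the lower bound. For the upper bound, take T-F minimizing densities with $n_1n_2=0$. Approximate $\sqrt{n_1}-\sqrt{n_2}$ in $L^4$ by a smooth function supported in a fixed ball, and use its positive and negative parts as $u_1$ and $u_2$. This trial state has no inter-species energy, and its kinetic energy tends to zero. By concavity the convergence is locally uniform in $\mu$.

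Next, $\mu^0$ is the only maximizer of $\Omega_0(\mu)+\mu\cdot M$. By (a) the interface has zero volume, so $n^0$ minimizes the T-F functional at $\mu^0$. Using $n^0$ as a trial state at $\mu$ gives $\Omega_0(\mu)+\mu\cdot M\le\Omega_0(\mu^0)+\mu^0\cdot M$. Equality requires $n^0$ to be a minimizer at $\mu$. Then $n_i^0=\mu_i-U_i$ wherever $n_i^0>0$, so $\mu=\mu^0$.

It follows that, for small $\epsilon_*$, the function $\Omega(\mu)+\mu\cdot M$ has a maximizer $\mu$ with $|\mu-\mu^0|<\delta_0$. Let $u$ be the minimizer of $F$ given there by Lemma~\ref{lem:unique}. For $\nu\in\mathbb R^2$ and $h>0$, let $u^h$ be a nonnegative minimizer at $\mu+h\nu$. Then
\[
\Omega(\mu)\le\Omega(\mu+h\nu)+h\sum_i\nu_i\|u_i^h\|^2\le\Omega(\mu)+h\sum_i\nu_i\big(\|u_i^h\|^2-M_i\big).
\]
As $h\to0$, compactness and uniqueness give $u^h\to u$ in $L^2$. Since $\nu$ is arbitrary, $\|u_i\|^2=M_i$.

On states with these norms, $E=F+\mu\cdot M$. So $u$ is the unique positive ground state, and it obeys Eq.~\eqref{eq:gap}. Proposition~\ref{prop:all} shows that $\beta$ is regular, and it also covers $-1<\beta<1$.
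\end{proof}

In a single optical dipole trap, the two harmonic potentials have the same aspect ratios. After a linear change of coordinates, as in Ref.~\cite{RM}, we have $U_1=|y-y_1|^2$ and $U_2=\kappa|y-y_2|^2$, where
\begin{equation}
\kappa=\Big(\frac{\omega_2}{\omega_1}\Big)^2\Big(\frac{m_2}{m_1}\Big)^{3/2}\Big(\frac{a_{11}}{a_{22}}\Big)^{1/2}
\end{equation}
and $\omega_2/\omega_1$ is the ratio of the trap frequencies of the two species. Properties (a)--(c) are unaffected by this change.

\begin{corollary}\label{cor}
(i) If $\kappa\ne1$ or $y_1\ne y_2$, then (T) holds unless the two surfaces $w_i^0=0$ are internally tangent.

(ii) Fix a harmonic trap of this kind with $\kappa\ne1$, with any anisotropy and any sag, and fix $N_2/N_1$. There are $N_*$ and $c>0$ such that, for $N_1\ge N_*$, there is no phase transition in
\[
-a_{12}^c<a_{12}\le c\,N_1^{2/5}a_{12}^c .
\]
\end{corollary}

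\begin{proof}
(i) The function $\Omega_0(\mu)+\mu\cdot M$ tends to $-\infty$ as $|\mu|\to\infty$. It is differentiable, because all level sets of $U_1-U_2$ have zero volume. At its maximizer $\mu^0$ we therefore have $\int n_i^0=M_i$.

As both species are present, each surface $w_i^0=0$ is a sphere of positive radius in the coordinates $y$. This gives (b). For the same reason $w_2^0-w_1^0$ changes sign. If $\kappa\ne1$, its only critical point is a global extremum, where it cannot vanish. If $\kappa=1$, it has no critical point. This gives (a). Property (c) can fail only if the spheres are internally tangent or identical. Identical spheres would give $w_2^0=\kappa w_1^0$, and one species would be absent.

(ii) Put the sag into the offsets $d_i=O(\sqrt\epsilon)$, so that $y_1=y_2$. Distinct concentric spheres are not tangent, so (T) holds. Apply Theorem~\ref{thm:main} with $\epsilon\propto N_1^{-2/5}$.
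\end{proof}

The trap of Ref.~\cite{Wang} has $\omega_2/\omega_1\approx0.90$, so $\kappa\approx4.4$. At the magic wavelength considered there, the frequencies are equal and $\kappa\approx5.4$. Corollary~\ref{cor}(ii) applies to both. Thus larger condensates will not show a true transition, with or without the sag. Part (i) also covers a sag comparable to the cloud size, where Na forms a crescent above Rb. The upper limit on $a_{12}$ is harmless for large clouds, since the gas parameter $na_{12}^3$ at that limit grows as $N_1^{8/5}$.

The same conclusion holds after a fixed time of flight. The free cubic G-P system is solved in the complex version of $X$ by contraction of a polynomial map, on time steps controlled by the norm~\cite{Caz}. The solution is therefore real analytic in the initial state and in $\beta$. For $\beta>-1$, conservation of energy and atom numbers bounds the norm on finite time intervals, so finitely many steps suffice. The COM separation after expansion is then analytic as well.

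Some condition on the traps is necessary. If $U_1=U_2$, the T-F energy does not locate the interface and (T) fails. For equal masses and equal intra-species couplings in an isotropic harmonic trap, Goldman and Royo-Letelier~\cite{GR} proved symmetry breaking at any fixed $\beta>1$, for small $\epsilon$ and suitable population ratios. The ground state is then not unique, so a transition does occur. For large Na--Rb clouds in a fixed trap, the only case left open by Corollary~\ref{cor}(ii) is $\kappa=1$, that is, $\omega_{\rm Rb}/\omega_{\rm Na}\approx0.43$.

\section{\label{sec:concl}Conclusions}

We have proved that a large double BEC in a generic trap passes from the miscible to the strongly immiscible regime along a single analytic branch of ground states. For $^{23}$Na--$^{87}$Rb this excludes symmetry breaking, first-order jumps and singularities of any higher order. The bend in the COM separation near $a_{12}^c$ is a crossover, which can become singular only in the limit of infinitely many atoms.

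These statements concern zero-temperature mean-field theory. We have not computed $N_*$, so we do not claim that Theorem~\ref{thm:main} reaches the value $\epsilon\approx0.07$ of Ref.~\cite{Wang}. At those atom numbers, Proposition~\ref{prop:all} still excludes a true kink at $a_{12}^c$. A search for a sharp transition in large Na--Rb condensates should use a species-selective trap with $\kappa$ close to $1$.

\begin{thebibliography}{99}
\bibitem{Wang} F. Wang, X. Li, D. Xiong, and D. Wang, J. Phys. B \textbf{49}, 015302 (2016); arXiv:1305.7091.
\bibitem{Wacker} L. Wacker \emph{et al.}, Phys. Rev. A \textbf{92}, 053602 (2015); arXiv:1505.07975.
\bibitem{Liao} J.-K. Liao \emph{et al.}, arXiv:2604.18072.
\bibitem{Bisset} R. N. Bisset, R. M. Wilson, and C. Ticknor, Phys. Rev. A \textbf{91}, 053613 (2015); arXiv:1409.6074.
\bibitem{GR} M. Goldman and J. Royo-Letelier, ESAIM Control Optim. Calc. Var. \textbf{21}, 603 (2015); arXiv:1401.1727.
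\bibitem{Lee16} K. L. Lee \emph{et al.}, Phys. Rev. A \textbf{94}, 013602 (2016); arXiv:1604.08063.
\bibitem{Lee18} K. L. Lee \emph{et al.}, New J. Phys. \textbf{20}, 053004 (2018); arXiv:1712.07481.
\bibitem{Lee21} A.-C. Lee, D. Baillie, P. B. Blakie, and R. N. Bisset, Phys. Rev. A \textbf{103}, 063301 (2021); arXiv:2103.03425.
\bibitem{ANS} A. Aftalion, B. Noris, and C. Sourdis, Commun. Math. Phys. \textbf{336}, 509 (2015); arXiv:1403.4695.
\bibitem{GM} M. Goldman and B. Merlet, SIAM J. Math. Anal. \textbf{49}, 1947 (2017); arXiv:1505.07234.
\bibitem{AS} A. Aftalion and C. Sourdis, \emph{Interface layer of a two-component Bose-Einstein condensate}, arXiv:1509.08328; see also arXiv:1510.03647.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order} (Springer, 2001), Chaps. 3, 4 and 8.
\bibitem{BN} H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. \textbf{22}, 1 (1991).
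\bibitem{Sourdis} C. Sourdis, Adv. Nonlinear Stud. \textbf{16}, 67 (2016), and the work of E. N. Dancer and S. Yan cited there.
\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed. (AMS, 2001), Theorem 3.4 and Lemma 7.17.
\bibitem{RM} F. Riboli and M. Modugno, Phys. Rev. A \textbf{65}, 063614 (2002); arXiv:cond-mat/0202344.
\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations} (AMS, 2003), Chaps. 4 and 6.
\end{thebibliography}

\end{document}
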